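\documentclass[twocolumn,aps,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\tilde F}
\newcommand{\G}{\tilde G}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Neutrino-nucleon elastic scattering with general non-standard
interactions:\\ cross sections fix the couplings and their overall sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neutral current (anti)neutrino-nucleon elastic scattering is sensitive to
non-standard interactions (NSI), but at tree level it cannot determine them.
Reversing the sign of all neutrino-quark couplings, or rotating the flavor of
the unseen final neutrino, changes no observable. The sign reversal is also
invisible in oscillations and has been regarded as unsolvable. We obtain the
cross section and the nucleon polarization for arbitrary NSI flavor matrices,
include the charged-lepton loops of order $\alpha$, and prove that these
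degeneracies are then removed. For a beam of definite flavor, unpolarized cross
sections determine the flavor-conserving electric, magnetic and axial form
factors, with their signs, and the cross section for flavor change. Nine
independent flavor states determine the complete matrices, phases included. The
proof uses the analyticity of the hadronic form factors but no lattice QCD
input. We also give a formula, with an error bound, that extracts a signed form
factor from three momentum transfers. The signal is small. At
$Q^2=2\times10^{-3}$~GeV$^2$ the transverse proton polarizations for $\nu_e$ and
$\nu_\mu$ differ by $-0.008$ in the Standard Model and by $+0.008$ for reversed
couplings.
\end{abstract}
\maketitle

\section{Introduction}

New heavy particles can change the neutral current (NC) couplings of neutrinos
to quarks. At low energies the vector and axial parts of this change are called
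non-standard interactions (NSI)~\cite{Wolfenstein,FarzanTortola}. For the three
light quarks they form six Hermitian matrices in neutrino flavor, with 54 real
parameters. Oscillations in matter probe only the traceless part of the vector
matrices. The remaining parameters have to be measured in
scattering~\cite{Coloma,Gehrlein,MINOS}.

Elastic scattering on the nucleon is well suited to this task because it
involves only three form factors (FF). Its sensitivity to NSI was first examined
in Ref.~\cite{Papoulias}. Ilma \emph{et al.}~\cite{Ilma} derived the nucleon
matrix elements with NSI and extended the polarization formulas of Bilenky and
Christova~\cite{Bilenky}. They worked at tree level, varied four flavor-diagonal
muon couplings and took the axial FF from lattice QCD (LQCD). They found sizable
effects in the cross sections and in the transverse polarization of the proton.
Abbaslu \emph{et al.}~\cite{Abbaslu} considered other flavors and the
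degeneracies between NSI and FF. Radiative corrections to this process in the
Standard Model (SM) were computed recently by Chen, Tomalak and Zou~\cite{Chen}.

Sensitivity to a coupling does not mean that the coupling can be determined. The
flavor of the final neutrino is not observed, so flavor-changing couplings can
compensate for a change in the diagonal ones. The resulting rings of solutions
are known from coherent scattering on nuclei~\cite{Dent}. In addition,
Ref.~\cite{Abbaslu} points out that the replacement
$J^\mu_{\rm had}\to-J^\mu_{\rm had}$ of the whole hadronic current escapes both
oscillation and scattering experiments, and calls this degeneracy unsolvable. At
tree level it is indeed exact for every hadronic target.

A sign can be measured only against a reference amplitude. In $\nu_e e$
scattering the charged current plays this role, and the interference also tests
the identity of the outgoing neutrino~\cite{Kayser}. In coherent scattering on a
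whole atom, at keV momentum transfers, the atomic electrons interfere with the
nucleus~\cite{SehgalWanninger,Cadeddu}. For a free nucleon the natural candidate
is photon exchange through a charged-lepton loop, which gives the flavor
dependence of the neutrino charge radius~\cite{Sehgal}. Its momentum dependence
is known~\cite{Hill,Tomalak,Chen}. A constant charge radius is of no use as a
reference, since it is equivalent to a vector NSI. Fits of the charge radius
accordingly have their own degenerate solutions~\cite{Atzori}.

In this work we show that the momentum dependence of the loop is sufficient. The
electron loop has a branch point at $Q^2=-4m_e^2$, which neither a contact
interaction nor a hadronic FF can imitate. Its coefficient in the cross section
is linear in the neutrino-quark couplings. From this we prove that elastic
scattering determines the NC FF uniquely, for any flavor structure and without
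knowing the quark FF in advance. Compared with Ref.~\cite{Ilma}, this covers all
54 parameters and replaces a sensitivity estimate by a solution of the inverse
problem. It also resolves the degeneracy of Ref.~\cite{Abbaslu}. The loop
amplitude is taken from the literature. To our knowledge the uniqueness result
and the extraction formula are new.

Section~\ref{sec:form} sets up the amplitudes and the observables.
Section~\ref{sec:res} describes the tree-level degeneracy, proves that it is
removed, and shows what can be extracted from finitely many measurements.
Section~\ref{sec:concl} contains the conclusions. The appendices give the
helicity amplitudes and the numerical input.

\section{Formalism}\label{sec:form}

\subsection{Neutrino NC interactions with quarks and leptons}

Neutrinos are taken to be massless. Below the weak scale their interactions are
\begin{align}
\mathcal L&=-\frac{G_F}{\sqrt2}\,\bar\nu^i\gamma_\mu(1-\gamma_5)\nu^j\,J^\mu_{ij},
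\nonumber\\
J^\mu&=\sum_f \bar f\gamma^\mu\left(c^{fV}-c^{fA}\gamma_5\right)f ,
\end{align}
where $i,j=e,\mu,\tau$, and $f$ runs over quarks and charged leptons. The
$c^{fV,A}$ are Hermitian $3\times3$ matrices. For a quark of weak isospin $T^3_q$
and charge $e_q$, at leading order,
\begin{equation}
c^{qV}=T^3_q-2e_qs_w^2+\epsilon^{qV},\qquad c^{qA}=T^3_q+\epsilon^{qA},
\end{equation}
with $s_w=\sin\theta_w$. We put no restriction on the size or flavor structure
of $\epsilon^{qV,A}$.

As in Ref.~\cite{Ilma}, the NSI involve only quarks. The leptonic couplings keep
their SM values, including the Fierz-transformed $W$ exchange:
\begin{equation}
c^{\ell V}_{ij}=\left(-\tfrac12+2s_w^2\right)\delta_{ij}+\delta_{i\ell}\delta_{j\ell}.
\label{eq:cl}
\end{equation}
In particular,
\begin{align}
c^{eV}&=\mathrm{diag}(v_e,v_\mu,v_\tau),\nonumber\\
v_e&\simeq0.96,\qquad v_\mu=v_\tau\simeq-0.04 .
\label{eq:v}
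\end{align}

\subsection{Neutrino-nucleon NC interactions at order $\alpha$}

We study $\nu(k)+N(p)\to\nu(k')+N(p')$ and the corresponding antineutrino
reaction. Let $M$ be the nucleon mass, $E_\nu$ the beam energy in the laboratory,
$q=k-k'$ and $Q^2=-q^2$. We define
\begin{equation}
\tau=\frac{Q^2}{4M^2},\qquad y=\frac{Q^2}{2ME_\nu},\qquad
\kappa=\sqrt{\frac{\tau}{1+\tau}} .
\end{equation}
Terms proportional to $q^\mu$ vanish against the neutrino current, so the nucleon
vertex is
\begin{equation}
\Gamma^\mu=\F_1\gamma^\mu+\frac{i\sigma^{\mu\nu}q_\nu}{2M}\F_2-\F_A\gamma^\mu\gamma_5 .
\end{equation}
We use the Sachs combinations $\G_E=\F_1-\tau\F_2$ and $\G_M=\F_1+\F_2$. Each FF
is a Hermitian matrix in flavor for $Q^2\ge0$.

At order $\alpha$, the vector current of a charged lepton reaches the nucleon
through a closed loop and one photon. The axial current does not, by charge
conjugation. After the soft-photon factor is divided out, the result is that of
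Eqs.~(3.1)--(3.3) of Ref.~\cite{Chen} (see also Refs.~\cite{Hill,Tomalak}):
\begin{equation}
\G_{E}=f_{E}+\Lambda G_{E},\quad \G_{M}=f_{M}+\Lambda G_{M},\quad \F_A=f_A .
\label{eq:split}
\end{equation}
Here $G_{E,M}$ are the electromagnetic FF of the target, and
\begin{align}
\Lambda(Q^2)&=\sum_{\ell=e,\mu,\tau}c^{\ell V}\,\Pi_\ell(Q^2),\label{eq:Lam}\\
\Pi_\ell(Q^2)&=\frac{2\alpha}{\pi}\int_0^1\! dx\,x(1-x)
\ln\frac{\mu^2}{m_\ell^2+x(1-x)Q^2}.\nonumber
\end{align}
The matrices $f_E$, $f_M$ and $f_A$ collect everything that comes from the quark
currents, including hadronic vacuum polarization and hard photon corrections.
They are linear in the $c^{qV,A}$. The dependence on the $\overline{\rm MS}$
scale $\mu$ cancels between $f_{E,M}$ and $\Lambda$.

The matrix $\Lambda$ is diagonal and does not depend on the NSI. We write its
entries as $\Lambda_j$. All results below refer to the amplitude
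(\ref{eq:split}), and ``tree level'' means $\alpha=0$.

\subsection{Form factors}

The functions $f_{E,M,A}$ and $G_{E,M}$ contain no lepton loop. Their
singularities are hadronic and lie at timelike momentum transfer. The two-pion
cut begins at $Q^2=-4m_\pi^2$, and at order $\alpha$ a $\pi^0\gamma$ cut begins
at $Q^2=-m_{\pi^0}^2$. We need only the following standard property.

\smallskip
\noindent\textbf{(A)} \emph{The functions $f_{E,M,A}$ and $G_{E,M}$ are analytic
in a domain $D$ formed by a disc $|Q^2|<Q_0^2$, with $4m_e^2<Q_0^2<4m_\mu^2$, and
a neighborhood of the positive real axis in the right half-plane. Neither $G_E$
nor $G_M$ vanishes identically.}
\smallskip

One may take $Q_0=m_{\pi^0}$. Property (A) applies to the neutron as well as to
the proton, and it is satisfied by the parametrizations of Ref.~\cite{Ilma}.

The loops $\Pi_\mu$ and $\Pi_\tau$ are also analytic in $D$, but $\Pi_e$ is not.
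For $t>4m_e^2$ the argument of the logarithm in Eq.~(\ref{eq:Lam}) is negative at
$Q^2=-t$ when $|x-\frac12|<\beta/2$, with $\beta=(1-4m_e^2/t)^{1/2}$. Hence
\begin{equation}
\Pi_e(-t+i0)-\Pi_e(-t-i0)=-\frac{i\alpha}{3}\,\beta(3-\beta^2)\neq0 .
\label{eq:disc}
\end{equation}

To express the result in terms of couplings we use the isospin decomposition of
Refs.~\cite{Ilma,Abbaslu}. At leading order in $\alpha$,
\begin{align}
f^{p,n}_{E,M}={}&(2c^{uV}\!+c^{dV})G^{p,n}_{E,M}+(c^{uV}\!+2c^{dV})G^{n,p}_{E,M}\nonumber\\
&+(c^{uV}\!+c^{dV}\!+c^{sV})G^s_{E,M},\nonumber\\
f_A^{p,n}={}&\pm\tfrac12(c^{uA}\!-c^{dA})F_A^{iv}+\tfrac12(c^{uA}\!+c^{dA})F_A^{is}\nonumber\\
&+c^{sA}F_A^s ,
\label{eq:iso}
\end{align}
with isovector ($iv$), isoscalar ($is$) and strange ($s$) FF. This decomposition
is not used in the proof of uniqueness.

\subsection{Spin density matrix}

We set $\eta=+1$ for neutrinos and $\eta=-1$ for antineutrinos, and introduce
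\begin{align}
H_0&=\frac{\G_E}{\sqrt{1+\tau}},\qquad H_\pm=\F_A\pm\kappa\,\G_M,\nonumber\\
u_\pm&=\frac12\left(2-y\pm\frac y\kappa\right),\nonumber\\
K&=u_+u_-=1-y-\frac{y^2}{4\tau}.
\end{align}
In the interior of the physical region, $u_+>u_->0$.

The nucleon spins are quantized along the recoil momentum.
Appendix~\ref{app:amp} shows that, up to a phase, the amplitude is
$(G_F/\sqrt2)\,8ME_\nu\,T$ with
\begin{equation}
T=\begin{pmatrix}\sqrt K\,H_0&u_{-\eta}H_-\\ u_\eta H_+&\sqrt K\,H_0\end{pmatrix}.
\label{eq:T}
\end{equation}
For antineutrinos the flavor matrices are transposed.

The neutrino beam has a flavor density matrix $\rho$, as in treatments of
oscillated fluxes~\cite{Coloma}. Its antineutrino counterpart is the CP-conjugate
state $\rho^T$. The sum over final flavors produces the quantities
\begin{equation}
W_{ab}=\Tr(\rho H_aH_b)=W_{ba}^*,\qquad a,b=0,\pm .
\end{equation}
For an unpolarized target, the unnormalized spin density matrix $R$ of the final
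nucleon is the flavor trace of $T\rho T^\dagger$:
\begin{align}
R_{11}&=KW_{00}+u_{-\eta}^2W_{--},\nonumber\\
R_{22}&=KW_{00}+u_{\eta}^2W_{++},\nonumber\\
R_{12}&=\sqrt K\left(u_\eta W_{+0}+u_{-\eta}W_{0-}\right).
\label{eq:R}
\end{align}
For antineutrinos $W_{ab}$ is replaced by $W_{ba}$.

\subsection{Differential cross section}

Averaging over the target spin gives
\begin{align}
\frac{d\sigma}{dQ^2}&=\frac{G_F^2}{4\pi}\,\mathcal N,\qquad
\mathcal N=R_{11}+R_{22},\nonumber\\
\frac{\mathcal N}{K}&=2W_{00}+rW_{++}+\frac{W_{--}}{r},\qquad
r=\frac{u_\eta}{u_{-\eta}} .
\label{eq:N}
\end{align}
At fixed $Q^2$ the ratio $r$ is strictly monotonic in $E_\nu$. Since
$r\mathcal N/K$ is a quadratic polynomial in $r$, three beam energies determine
$W_{00}$, $W_{++}$ and $W_{--}$. Any three distinct values of $r$, from neutrinos
or antineutrinos, will do. Equivalently, they determine
\begin{align}
X_E&=\Tr\,\rho\,\G_E^2=(1+\tau)W_{00},\nonumber\\
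X_T&=\Tr\,\rho\,(\F_A^2+\kappa^2\G_M^2)=\tfrac12(W_{++}+W_{--}),\nonumber\\
X_{MA}&=\tfrac12\Tr\,\rho\,\{\G_M,\F_A\}=\frac{W_{++}-W_{--}}{4\kappa},
\label{eq:X}
\end{align}
where braces denote the anticommutator.

\subsection{Final-nucleon polarization}

We use the axes of Ref.~\cite{Ilma}: $\hat e_L$ along $\vec p^{\,\prime}$,
$\hat e_P$ along $\vec p^{\,\prime}\times\vec k$, and
$\hat e_T=\hat e_L\times\hat e_P$. In the frame of Appendix~\ref{app:amp} they are
$\hat z$, $\hat y$ and $-\hat x$. The polarization in the rest frame of the final
nucleon is $\vec\zeta=\Tr(\vec\sigma R)/\mathcal N$, so
\begin{align}
\mathcal N\zeta_L&=u_{-\eta}^2W_{--}-u_\eta^2W_{++},\nonumber\\
\mathcal N\zeta_T&=-2\sqrt K\,\mathrm{Re}\,(u_\eta W_{0+}+u_{-\eta}W_{0-}),\nonumber\\
\mathcal N\zeta_P&=2\eta\sqrt K\,\mathrm{Im}\,(u_\eta W_{0+}-u_{-\eta}W_{0-}).
\label{eq:pol}
\end{align}
The perpendicular component is proportional to commutators of the FF matrices.
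For a beam of definite flavor it therefore requires flavor change.

The transverse component can also be written as
\begin{equation}
\mathcal N\zeta_T=-2\sqrt{\frac{K}{1+\tau}}\,\big[(2-y)X_{EA}+\eta y\,X_{EM}\big],
\label{eq:zT}
\end{equation}
with $X_{EA}=\frac12\Tr\,\rho\,\{\G_E,\F_A\}$ and
$X_{EM}=\frac12\Tr\,\rho\,\{\G_E,\G_M\}$. Two values of $\eta y$ isolate
$X_{EA}$. For diagonal couplings and $\alpha=0$,
Eqs.~(\ref{eq:N})--(\ref{eq:zT}) reduce to the formulas in Appendix~B of
Ref.~\cite{Ilma}.

\section{Results}\label{sec:res}

\subsection{Degeneracy at tree level}

Let $U$ be any Hermitian matrix with $U^2=1$, and choose
\begin{equation}
c^{qV}=c^{qV}_{\rm SM}\,U,\qquad c^{qA}=c^{qA}_{\rm SM}\,U
\label{eq:U}
\end{equation}
for all quarks. At tree level $H_a=H_a^{\rm SM}U$. Every $W_{ab}$ then has its SM
value, for any beam. Neither polarization measurements nor more precise FF can
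distinguish these theories from the SM.

A fraction $1-U_{jj}^2$ of the scattered $\nu_j$ nevertheless changes flavor, and
this fraction can be one. Choices with $U\ne\pm1$ modify oscillations in matter
and can be tested there. The choice $U=-1$ shifts the matter potential by a
multiple of the identity, which has no effect. This is the solution of
Ref.~\cite{Abbaslu}.

\subsection{Uniqueness at order $\alpha$}

The transformation (\ref{eq:U}) acts on $f_{E,M,A}$ but not on $\Lambda$. This
alone does not remove the degeneracy. At any single $Q^2$, the term
$\Lambda G_{E,M}$ can be absorbed by a shift of $c^{qV}$ proportional to $e_q$,
and its slope can be confused with a hadronic radius. We must therefore compare
theories in which both the couplings and the quark FF are free. Our main result
is the following.

\smallskip
\noindent\textbf{Uniqueness.} \emph{Consider two theories of the form
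(\ref{eq:split}), with the same $\Lambda$ and $G_{E,M}$ and with arbitrary quark
parts $f_{E,M,A}$ and $f'_{E,M,A}$ satisfying (A). Suppose that for a beam $\rho$
their unpolarized cross sections agree at three energies, for all $Q^2$ in an open
interval of the physical region. Then, for $k=E,M,A$ and all $Q^2\in D$,}
\begin{equation}
\Tr\,\rho\,\{c^{eV},f_k-f_k'\}=0 .
\label{eq:main}
\end{equation}
\emph{In particular:}

\emph{(i) For a beam of flavor $j$, $(f_k)_{jj}=(f_k')_{jj}$. The two theories
also have the same cross section for $\nu_j$ to scatter into the other flavors.}

\emph{(ii) If the cross sections agree for nine linearly independent $\rho$, then
$f_k=f_k'$ as matrices.}
\smallskip

To prove this, let $\delta_k=f_k-f_k'$. By Eq.~(\ref{eq:N}), the two theories have
the same $X_E$, $X_T$ and $X_{MA}$ on the interval. We insert
Eq.~(\ref{eq:split}) into Eq.~(\ref{eq:X}) and subtract. The terms in $\Lambda^2$
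cancel, and we are left with
\begin{align}
0={}&\Tr\,\rho\,(f_E^2-f_E'^2)+G_E\,\Tr\,\rho\,\{\Lambda,\delta_E\},\nonumber\\
0={}&\Tr\,\rho\,\big[f_A^2-f_A'^2+\kappa^2(f_M^2-f_M'^2)\big]\nonumber\\
&+\kappa^2G_M\,\Tr\,\rho\,\{\Lambda,\delta_M\},\nonumber\\
0={}&\Tr\,\rho\,\big[\{f_M,f_A\}-\{f_M',f_A'\}\big]\nonumber\\
&+G_M\,\Tr\,\rho\,\{\Lambda,\delta_A\}.
\label{eq:three}
\end{align}
These expressions involve no complex conjugation, and $\kappa^2$, $\Pi_\mu$ and
$\Pi_\tau$ are analytic in $D$. By (A) and Eq.~(\ref{eq:Lam}), each of the three
equations therefore has the form
\begin{equation}
A(Q^2)+B(Q^2)\,\Pi_e(Q^2)=0,
\label{eq:AB}
\end{equation}
with $A$ and $B$ analytic in $D$. The three functions $B$ are
\begin{equation}
B=\gamma_k\,\Tr\,\rho\,\{c^{eV},\delta_k\},
\end{equation}
where $\gamma_E=G_E$, $\gamma_M=\kappa^2G_M$ and $\gamma_A=G_M$.

Remove from $D$ the segment $-Q_0^2<Q^2\le-4m_e^2$. What remains is connected, and
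$\Pi_e$ is analytic there. By the identity theorem, Eq.~(\ref{eq:AB}) extends from
the measured interval to this whole set.

Now subtract its limits from above and from below the segment. Since $A$ and $B$
are continuous across it, Eq.~(\ref{eq:disc}) forces $B=0$ on the interior of the
segment. A second use of the identity theorem gives $B=0$ throughout $D$. None of
the $\gamma_k$ vanishes identically, so Eq.~(\ref{eq:main}) follows.

For the two special cases we use
\begin{equation}
\{c^{eV},\delta_k\}_{ij}=(v_i+v_j)\,(\delta_k)_{ij}.
\end{equation}
By Eq.~(\ref{eq:cl}), the possible values of $v_i+v_j$ are $1+4s_w^2$, $4s_w^2$
and $-1+4s_w^2$. None of them is zero.

If $\rho$ projects on flavor $j$, Eq.~(\ref{eq:main}) gives $(\delta_k)_{jj}=0$.
The cross section is a sum over final flavors, and the term with final flavor $j$
depends only on the $jj$ elements. That term is thus the same in both theories.
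The total is also the same, at all energies, because the $X$'s agree. Hence so is
the flavor-changing remainder. This proves (i).

Nine independent density matrices span the Hermitian $3\times3$ matrices.
Equation~(\ref{eq:main}) then gives $\{c^{eV},\delta_k\}=0$, and so $\delta_k=0$.
This proves (ii).

\subsection{NSI couplings}

Statement (ii) leaves no ambiguity in the FF matrices of the proton and the
neutron. The couplings then follow linearly from Eq.~(\ref{eq:iso}). Charge
conservation fixes $G_E^p(0)=1$ and $G_E^n(0)=G_E^s(0)=0$, so at leading order
\begin{align}
c^{uV}&=\tfrac13\left[2f_E^p(0)-f_E^n(0)\right],\nonumber\\
c^{dV}&=\tfrac13\left[2f_E^n(0)-f_E^p(0)\right],\nonumber\\
c^{uA}-c^{dA}&=\frac{f_A^p(0)-f_A^n(0)}{F_A^{iv}(0)} .
\end{align}
The only hadronic number here is $F_A^{iv}(0)$, which is measured in neutron
decay.

The other three matrices need the strange and isoscalar FF, for example from
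LQCD. One value of $Q^2$ with $G_M^s\ne0$ gives $c^{sV}$. Two values of
$f_A^p+f_A^n$ give $c^{uA}+c^{dA}$ and $c^{sA}$, provided that $F_A^{is}$ and
$F_A^s$ are not proportional. Under these conditions all 54 parameters are
determined, including signs and CP phases.

Nine independent beams are an idealization, but statement (i) needs only one
flavor. Under the same conditions it gives the six diagonal couplings of that
flavor, whatever the flavor-changing couplings are.

It also turns agreement with the SM into a complete null test. If the $\nu_j$
cross sections equal the SM ones, the flavor-changing cross section vanishes.
That cross section is proportional to
\begin{equation*}
\sum_{i\ne j}\Big[2K|(H_0)_{ij}|^2+u_\eta^2|(H_+)_{ij}|^2+u_{-\eta}^2|(H_-)_{ij}|^2\Big],
\end{equation*}
so each off-diagonal FF vanishes as well. Agreement on protons and neutrons
therefore implies $\epsilon^{qV}_{ij}=\epsilon^{qA}_{ij}=0$ for all $i$ and $q$.
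Equation~(\ref{eq:U}) shows that this conclusion is false at tree level.

\subsection{Extraction from three momentum transfers}

The proof above relies on analytic continuation, which is unstable under
experimental errors. We now give a version that uses only physical values of
$Q^2$ and has a controlled error.

Take a beam of flavor $j$ and three values $z_1<z_2<z_3$ of $z\equiv Q^2$. By
Eq.~(\ref{eq:split}), the observable $X=X_{EA}$ can be written as
\begin{equation}
X(z)=a(z)+\left[\Lambda_j(z)-\Lambda_j(z_3)\right]b(z),
\label{eq:ab}
\end{equation}
with
\begin{equation}
b=G_E\,(f_A)_{jj},\qquad a=\tfrac12\{f_E,f_A\}_{jj}+\Lambda_j(z_3)\,b .
\end{equation}
Both $a$ and $b$ vary on hadronic scales, and all flavor-changing terms are
contained in $a$. Three unpolarized observables have the same form, with other
functions $a$:
\begin{center}
\begin{tabular}{l|l}
$X$ & $b$\\ \hline
$X_{MA}$ & $G_M(f_A)_{jj}$\\
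$X_E-\Lambda_j^2G_E^2$ & $2G_E(f_E)_{jj}$\\
$X_T-\kappa^2\Lambda_j^2G_M^2$ & $2\kappa^2G_M(f_M)_{jj}$
\end{tabular}
\end{center}

For any function $g$ we use the divided differences
\begin{align}
g[z_1,z_2]&=\frac{g(z_2)-g(z_1)}{z_2-z_1},\nonumber\\
g[z_1,z_2,z_3]&=\sum_{n=1}^3w_n\,g(z_n),\quad
w_n=\prod_{m\ne n}\frac1{z_n-z_m}.
\end{align}
We apply their Leibniz rule to Eq.~(\ref{eq:ab}). The bracket vanishes at $z_3$,
so
\begin{align}
X[z_1,z_2,z_3]={}&a[z_1,z_2,z_3]+b(z_1)\,\Lambda_j[z_1,z_2,z_3]\nonumber\\
&+b[z_1,z_2]\,\Lambda_j[z_2,z_3].
\end{align}
Suppose that $|b'|\le B_1$ and $|a''|\le2B_2$ for $z_1\le z\le z_3$. The mean
value theorem gives $|b[z_1,z_2]|\le B_1$ and $|a[z_1,z_2,z_3]|\le B_2$. If each
$X(z_n)$ is measured with an error of at most $\Delta X$, it follows that
\begin{multline}
\left|\,b(z_1)-\frac{X_{\rm meas}[z_1,z_2,z_3]}{\Lambda_j[z_1,z_2,z_3]}\right|\\
\le\frac{B_2+B_1\left|\Lambda_j[z_2,z_3]\right|+\Delta X\sum_n|w_n|}
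{\left|\Lambda_j[z_1,z_2,z_3]\right|},
\label{eq:bound}
\end{multline}
whenever the denominator is nonzero. The ratio on the left contains only data and
the known loop function. It gives a flavor-conserving FF with its sign. That sign
does not depend on a common normalization of the three measurements.

As an example, consider $X_{EA}$ for $\nu_ep$ scattering at
$z_n=10^{-4},10^{-3},10^{-2}$~GeV$^2$. Appendix~\ref{app:num} gives
\begin{align}
\Lambda_e[z_1,z_2,z_3]&\simeq172\ \mathrm{GeV}^{-4},\nonumber\\
\left|\Lambda_e[z_2,z_3]\right|&\simeq0.19\ \mathrm{GeV}^{-2},\nonumber\\
\textstyle\sum_n|w_n|&\simeq2.47\times10^5\ \mathrm{GeV}^{-4}.
\label{eq:nums}
\end{align}
With the FF of Ref.~\cite{Ilma}, the SM has $b(z_1)\simeq0.66$,
$B_1\simeq2.8$~GeV$^{-2}$ and $B_2\simeq1.3$~GeV$^{-4}$. The reversed theory has
$b(z_1)\simeq-0.66$. Even with the generous bounds $B_1=10$~GeV$^{-2}$ and
$B_2=10$~GeV$^{-4}$, the right-hand side of Eq.~(\ref{eq:bound}) is only about
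\begin{equation}
0.07+1.44\times10^3\,\Delta X .
\end{equation}
An accuracy $\Delta X=2\times10^{-4}$ therefore fixes the sign.

For $Q\ll E_\nu,M$ and couplings of SM size, Eqs.~(\ref{eq:N}) and (\ref{eq:zT})
give $\zeta_T\simeq-2X_{EA}/\F_A^2$. The required accuracy then corresponds to
about $10^{-3}$ in $\zeta_T$, at recoil energies between 53~keV and 5.3~MeV. For a
$\nu_\mu$ beam the denominator in Eq.~(\ref{eq:bound}) is about 25 times smaller,
because $|v_\mu|\ll v_e$.

\subsection{Comparison of two flavors}

The solution $U=-1$, which is the one that oscillations cannot test, is flavor
universal. For universal quark couplings a single $Q^2$ is enough. The $f_k$ are
then multiples of the identity, and Eq.~(\ref{eq:cl}) gives
$\Lambda_e-\Lambda_\mu=\Pi_e-\Pi_\mu$. Hence
\begin{align}
X_{EA}^{\nu_e}-X_{EA}^{\nu_\mu}&=(\Pi_e-\Pi_\mu)\,G_E\,f_A,\nonumber\\
X_{MA}^{\nu_e}-X_{MA}^{\nu_\mu}&=(\Pi_e-\Pi_\mu)\,G_M\,f_A .
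\end{align}
The quark vector terms cancel, as they do in the flavor differences of
Ref.~\cite{Tomalak}. Since $\Pi_e>\Pi_\mu$, the sign of either difference on the
proton is the sign of $f_A$.

At $Q^2=2\times10^{-3}$~GeV$^2$, a recoil energy of about 1~MeV, one has
$\Pi_e-\Pi_\mu\simeq2.65\times10^{-3}$. For $E_\nu\gg Q$,
\begin{equation}
\zeta_T^{\nu_e}-\zeta_T^{\nu_\mu}\simeq-\frac{2(\Pi_e-\Pi_\mu)}{f_A}
\simeq\begin{cases}-0.008, & U=1,\\ +0.008, & U=-1.\end{cases}
\end{equation}
The relative difference of the two cross sections at the same point is
$2|\G_E|(\Pi_e-\Pi_\mu)/f_A^2\simeq4\times10^{-4}$. The polarization signal is
twenty times larger, because it is not suppressed by the small weak charge of the
proton.

An ideal spin analyzer has an error of about $n^{-1/2}$ for $n$ events. Separating
the two signs by three standard deviations would then take about $7\times10^4$
events of each flavor. A real polarimeter would need many more.

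\section{Summary and Conclusions}\label{sec:concl}

We have treated NC elastic (anti)neutrino-nucleon scattering with arbitrary
vector and axial NSI with quarks. At tree level a continuous family of couplings,
together with an overall sign reversal, reproduces all SM cross sections and
polarizations. The electron loop removes this ambiguity. Unpolarized cross
sections for one flavor determine the three flavor-conserving FF with their signs,
and the rate of flavor change, although the final neutrino is never seen. Nine
independent beams determine the full FF matrices. The proof needs no quark FF as
input. The strange and isoscalar FF enter only when the result is converted into
the strange and isoscalar axial couplings.

These statements hold at first order in $\alpha$ and rest on the analyticity
property (A). They assume SM couplings between neutrinos and charged leptons. If
those are modified, they must be measured separately, and the sign obtained is
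the one relative to them.

We have not simulated an experiment or derived new limits from existing data. The
accuracy required by Eq.~(\ref{eq:bound}) is far beyond present measurements, and
the comparison of $\nu_e$ with $\nu_\mu$ is also out of reach today. What the
result establishes is that the sign and flavor structure of the neutrino-quark
current are observable in elastic scattering, and how accurate the data must be to
fix the sign.

\appendix

\section{Helicity amplitudes}\label{app:amp}

We use the Breit frame, reached from the laboratory by a boost along
$\hat z=\hat e_L$. Such a boost does not rotate the spins. With
$E_B=M\sqrt{1+\tau}$, the momenta are
\begin{align}
p,\,p'&=(E_B,0,0,\mp Q/2),\nonumber\\
k,\,k'&=\omega\,(1,\sin\vartheta,0,\pm\cos\vartheta),
\end{align}
where $2\omega\cos\vartheta=Q$.

Between Pauli spinors, the nucleon current has the components
\begin{align}
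J^0&=2M\G_E,\nonumber\\
J^x&=iQ\,\G_M\sigma_y-2E_B\F_A\sigma_x,\nonumber\\
J^y&=-iQ\,\G_M\sigma_x-2E_B\F_A\sigma_y .
\end{align}
The left-handed neutrino spinors are
$\xi=(-\sin\frac\vartheta2,\cos\frac\vartheta2)^T$ and
$\xi'=(-\cos\frac\vartheta2,\sin\frac\vartheta2)^T$. The neutrino current is
$4\omega\,\xi'^\dagger(1,-\vec\sigma)\xi$, and the antineutrino current is its
complex conjugate. Thus
\begin{equation}
l^\mu=4\omega\,(\sin\vartheta,\,1,\,-i\eta\cos\vartheta,\,0).
\end{equation}
Using $Q/2E_B=\kappa$, the contraction is
\begin{equation}
\frac{l\cdot J}{8\omega E_B}=
\begin{pmatrix}H_0\sin\vartheta&H_-(1-\eta\cos\vartheta)\\
H_+(1+\eta\cos\vartheta)&H_0\sin\vartheta\end{pmatrix}.
\end{equation}

The invariant $p\cdot k=ME_\nu=\omega E_B+Q^2/4$ gives
$\omega E_B=ME_\nu(2-y)/2$. In addition,
$\omega E_B\cos\vartheta=QE_B/2=ME_\nu y/(2\kappa)$. Therefore
\begin{align}
\omega E_B(1\pm\cos\vartheta)&=ME_\nu u_\pm,\nonumber\\
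\omega E_B\sin\vartheta&=ME_\nu\sqrt K,
\end{align}
which proves Eq.~(\ref{eq:T}). Inserting this in
$d\sigma/dQ^2=\overline{|\mathcal M|^2}/(64\pi M^2E_\nu^2)$ gives
Eq.~(\ref{eq:N}). Finally, $u_+/u_-=(1+\cos\vartheta)/(1-\cos\vartheta)$ with
$\cos\vartheta=y/[\kappa(2-y)]$, so $r$ is monotonic in $E_\nu$ at fixed $Q^2$.

\section{Numerical input}\label{app:num}

All numbers follow from closed expressions. We use
$\alpha/3\pi=7.74\times10^{-4}$ and Eq.~(\ref{eq:v}). In the range
$m_e^2\ll z\lesssim m_\mu^2$, Eq.~(\ref{eq:Lam}) gives
\begin{align}
\Pi_e&\simeq\frac{\alpha}{3\pi}\left[\ln\frac{\mu^2}{z}+\frac53-\frac{6m_e^2}{z}\right],\nonumber\\
\Pi_\mu&\simeq\frac{\alpha}{3\pi}\left[\ln\frac{\mu^2}{m_\mu^2}-\frac{z}{5m_\mu^2}
+\frac{3z^2}{140m_\mu^4}\right].
\end{align}
At $z=2\times10^{-3}$~GeV$^2$ the two brackets differ by $3.42$.

For the nodes used in Eq.~(\ref{eq:nums}), in GeV units, the weights are
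$w_n=(1.122,-1.235,0.112)\times10^5$. The second divided difference of $-\ln z$ is
$2.326\times10^5$, and that of $-6m_e^2/z$ is $-1.6\times10^3$. Multiplying their
sum by $v_e\alpha/3\pi$ gives $172$. The muon and tau loops are negligible here.
Likewise $|\Lambda_e[z_2,z_3]|\simeq v_e(\alpha/3\pi)\ln10/0.009=0.19$.

To estimate $B_{1,2}$ in the SM we expand the Galster
parametrization~\cite{Galster} and the LQCD axial dipoles~\cite{ETM}, as quoted in
Ref.~\cite{Ilma}. The effective weak charge of the proton at $z_3$ is close to
$0.03$~\cite{Tomalak}. Neglecting the strange vector FF,
\begin{align}
G_E^p&\simeq1-2.81z+5.94z^2,\nonumber\\
f_E^p+\Lambda_e(z_3)G_E^p&\simeq0.03-0.36z+1.37z^2,\nonumber\\
f_A^p&\simeq0.663-0.96z+1.06z^2 .
\end{align}
The product of the last two lines gives $a''/2\simeq1.3$. The product of the first
and last gives $b'\simeq-2.8$.

\begin{thebibliography}{99}

\bibitem{Wolfenstein} L.~Wolfenstein, Phys. Rev. D \textbf{17}, 2369 (1978).

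\bibitem{FarzanTortola} Y.~Farzan and M.~T\'ortola, Front. Phys. \textbf{6}, 10
(2018), arXiv:1710.09360.

\bibitem{Coloma} P.~Coloma, M.~C.~Gonzalez-Garcia, M.~Maltoni, J.~P.~Pinheiro and
S.~Urrea, arXiv:2305.07698.

\bibitem{Gehrlein} J.~Gehrlein, P.~A.~N.~Machado and J.~P.~Pinheiro,
arXiv:2412.08712; J.~Gehrlein, J.~Hoefken Zink, P.~A.~N.~Machado and
J.~P.~Pinheiro, arXiv:2604.16176.

\bibitem{MINOS} Y.~Farzan and S.~Abbaslu, arXiv:2601.18888.

\bibitem{Papoulias} D.~K.~Papoulias and T.~S.~Kosmas, Adv. High Energy Phys.
\textbf{2016}, 1490860 (2016), arXiv:1611.05069.

\bibitem{Ilma} Ilma, M.~Rafi Alam, L.~Alvarez-Ruso, M.~Benitez Galan, I.~Ruiz Simo
and S.~K.~Singh, arXiv:2412.04818.

\bibitem{Bilenky} S.~M.~Bilenky and E.~Christova, J. Phys. G \textbf{40}, 075004
(2013); Phys. Part. Nucl. Lett. \textbf{10}, 651 (2013).

\bibitem{Abbaslu} S.~Abbaslu, M.~Dehpour, Y.~Farzan and S.~Safari,
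arXiv:2412.13349.

\bibitem{Chen} Y.~Chen, O.~Tomalak and B.-S.~Zou, arXiv:2607.15050.

\bibitem{Dent} J.~B.~Dent \emph{et al.}, Phys. Rev. D \textbf{97}, 035009 (2018),
arXiv:1711.03521.

\bibitem{Kayser} B.~Kayser, E.~Fischbach, S.~P.~Rosen and H.~Spivack, Phys. Rev. D
\textbf{20}, 87 (1979).

\bibitem{SehgalWanninger} L.~M.~Sehgal and M.~Wanninger, Phys. Lett. B
\textbf{171}, 107 (1986).

\bibitem{Cadeddu} M.~Cadeddu \emph{et al.}, Phys. Rev. D \textbf{100}, 073014
(2019).

\bibitem{Sehgal} L.~M.~Sehgal, Phys. Lett. B \textbf{162}, 370 (1985).

\bibitem{Hill} R.~J.~Hill and O.~Tomalak, Phys. Lett. B \textbf{805}, 135466
(2020), arXiv:1911.01493.

\bibitem{Tomalak} O.~Tomalak, P.~Machado, V.~Pandey and R.~Plestid, JHEP
\textbf{02}, 097 (2021), arXiv:2011.05960.

\bibitem{Atzori} M.~Atzori Corona \emph{et al.}, arXiv:2504.05272.

\bibitem{Galster} S.~Galster \emph{et al.}, Nucl. Phys. B \textbf{32}, 221 (1971).

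\bibitem{ETM} C.~Alexandrou \emph{et al.}, Phys. Rev. D \textbf{104}, 074503
(2021), arXiv:2106.13468.

\end{thebibliography}

\end{document}
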